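\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\oC}{\overline{\mathfrak C}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tH}{\widetilde H}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
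\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dsg}{D_{\operatorname{Sg}}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HMF}{HMF}
\DeclareMathOperator{\DMF}{DMF}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title{Matrix factorizations on stacks and the resolution property
along the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polishchuk and Vaintrob identified the derived category of matrix
factorizations on a smooth stack $X$ with the singularity category of the zero
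locus $X_0$ of the potential, assuming that $X$ has finite cohomological
dimension and the resolution property. We remove the first hypothesis and
determine how much of the second is needed. If the cokernel functor is an
equivalence up to direct summands, then $X$ has the resolution property along
the singular locus of $X_0$. The converse holds when the regular part of $X_0$
has finite cohomological dimension, in particular for stacks of finite type in
characteristic zero. An example shows that the condition can fail on a smooth
stack with affine diagonal.
\end{abstract}

\section*{Introduction}

Eisenbud \cite{Ei} introduced matrix factorizations in order to describe
maximal Cohen--Macaulay modules over a hypersurface ring $R/(W)$, where $R$ is
regular. By the work of Buchweitz \cite{Bu} and Orlov \cite{Or1}, the homotopy
category of matrix factorizations of $W$ is the singularity category of this
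ring, that is, its bounded derived category modulo perfect complexes.

Polishchuk and Vaintrob \cite{PV} extended this to a non-zero-divisor section
$W$ of a line bundle on an algebraic stack $X$. Let $i:X_0\to X$ be the zero
locus of $W$, and let $\DMF(X,W)$ be the homotopy category of matrix
factorizations modulo the locally contractible ones. Taking cokernels gives a
functor
$$\oC:\DMF(X,W)\to\Dsg(X_0)=D^b(X_0)/\Per(X_0).$$
According to \cite[Thm.\ 3.14]{PV}, it is an equivalence if $X$ is smooth, has
finite cohomological dimension, and has the \emph{resolution property}: every
coherent sheaf is a quotient of a vector bundle.

Related equivalences for schemes were proved by Orlov \cite{Or3} and by Lin and
Pomerleano \cite{LP}. For singular schemes Orlov proved full faithfulness, and
the essential image was described by Efimov and Positselski \cite{EP} and by
Burke and Walker \cite{BW}. Equivariant versions in characteristic zero are due
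to Ballard, Favero and Katzarkov \cite{BFK} and to Hirano \cite{Hi}. These
results on factorizations by vector bundles all concern spaces of finite
cohomological dimension with the resolution property. In this paper we examine
both hypotheses.

Finite cohomological dimension turns out to be superfluous. We show in
Theorem~\ref{lift-thm} that \emph{if every coherent sheaf on $X_0$ is a quotient
of a vector bundle on $X$, then $\oC$ is fully faithful, and it is an
equivalence when $X$ is regular}. This covers the quotient stack of a smooth
quasi-projective variety by any linear algebraic group in characteristic $p$.
Such a stack has infinite cohomological dimension as soon as one stabilizer
contains $\Z/p$.

The resolution property cannot be dropped. In Proposition~\ref{example-prop} we
give a smooth stack with affine diagonal and a potential with two nondegenerate
critical points, for which $\DMF(X,W)=0$ and $\Dsg(X_0)\ne0$.

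Our main result, Theorem~\ref{main-thm}, says what should replace it. We say
that $X$ has the \emph{resolution property along} a closed subset $Z$ if every
partial resolution by vector bundles of a coherent sheaf supported on $Z$ can be
continued. Let $X$ be regular and let $Z$ be the singular locus of $X_0$. We
prove that \emph{if $\oC$ is an equivalence up to direct summands, then $X$ has
the resolution property along $Z$, and the converse holds if $X_0\setminus Z$
has finite cohomological dimension}. For smooth stacks of finite type in
characteristic zero this is a necessary and sufficient condition, and it
involves $W$ only through the set $Z$. In any characteristic it follows that a
regular stack $Y$ has the resolution property if and only if $\oC$ is an
equivalence for the potential $xy$ on $Y\times\A^2$. We do not know whether the
assumption on $X_0\setminus Z$ in the converse can be removed.

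The paper is organized as follows. Section~\ref{lift-sec} contains the proof of
Theorem~\ref{lift-thm}. We keep the categorical criterion of \cite{PV}, but
verify it on the level of complexes, where no vanishing of higher Ext groups is
required. In Section~\ref{along-sec} we state the main theorem and prove
sufficiency. Necessity, which is the harder part, occupies
Section~\ref{nec-sec}. There we pass to a cover of $X$ on which all vector
bundles become free and all their surjections split. This combines the frame
bundles used by Totaro \cite{To} and Gross \cite{Gr} with the splitting algebras
of Deligne \cite{De}. On this cover we recover information about coherent
sheaves from matrix factorizations by means of the supertrace and Thomason's
tensor nilpotence theorem \cite{Th}. Examples are given in
Section~\ref{ex-sec}.

\medskip

\emph{Notations and conventions}. As in \cite{PV}, stacks are algebraic and
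Noetherian and have affine diagonal. The only exceptions are the non-Noetherian
covers in Section~\ref{nec-sec}. No ground field is needed, and the elementary
lemmas that we quote from \cite{PV} do not use one. Vector bundles have finite
rank. The bounded derived category of coherent sheaves $D^b(X)$ is a full
subcategory of $D_{qc}(X)$, and $D_{qc}(X)$ is left complete; see
\cite[App.\ B, C]{HNR}. Supports are set-theoretic, and a complex is
\emph{supported on} $Z$ if its cohomology sheaves are. We write $\sigma$ and
$\tau$ for the stupid and the canonical truncations. Tensor products, duals and
pull-backs of objects of derived categories are derived. A functor is an
\emph{equivalence up to direct summands} if it induces an equivalence of
idempotent completions.

\section{Lifting morphisms to matrix factorizations}\label{lift-sec}

Throughout, $L$ is a line bundle on $X$ and $W\in H^0(X,L)$ is not a zero
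divisor. A matrix factorization $E$ consists of vector bundles $E_0,E_1$ and maps
$\de_1:E_1\to E_0$, $\de_0:E_0\to E_1\ot L$ whose two compositions equal $W$. We
also view it as the sequence of bundles $E^{2n}=E_0\ot L^n$,
$E^{2n-1}=E_1\ot L^n$. The restriction of this sequence to $X_0$ is an exact
complex $\com(E)$, by \cite[Lem.\ 1.5]{PV}. Thus $\sigma^{\le0}\com(E)$ resolves
the sheaf $\fC(E)=\coker\de_1$.

By \cite[Lem.\ 3.12]{PV}, $\fC$ is an exact functor from the homotopy category
$\HMF(X,W)$ to $\Dsg(X_0)$. Its compatibility with translations is given by the
connecting morphism of the sequence
\begin{equation}\label{shift-eq}
0\to\fC(E[-1])\to E_0|_{X_0}\to\fC(E)\to0 .
\end{equation}

\begin{lem}\label{local-lem}
For a geometric point $x$ of $X_0$ the following are equivalent: $x^*\com(E)$ is
exact; $\fC(E)$ is perfect near $x$; $E$ is contractible on a smooth
neighborhood of $x$.
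\end{lem}

\begin{proof}
Over a local ring of a presentation of $X$, the factorization $E$ is the sum of
a contractible one and one with entries in the maximal ideal. If the latter is
nonzero, it gives an infinite minimal free resolution of its cokernel. So each
condition says that it is zero.
\end{proof}

Outside $X_0$ every factorization is contractible. Hence $\fC$ induces a functor
$\oC:\DMF(X,W)\to\Dsg(X_0)$ with zero kernel.

\begin{thm}\label{lift-thm}
Assume that every coherent sheaf on $X_0$ is a quotient of a vector bundle on
$X$. Then $\oC$ is fully faithful, and its essential image consists of the
complexes $M$ for which $i_*M$ is perfect. If $X$ is regular, then $\oC$ is an
equivalence.
\end{thm}

We say that a morphism $\varphi:M\to\fC(E)$ in $\Dsg(X_0)$ \emph{lifts} if there
are a morphism $g:F\to E$ in $\HMF(X,W)$ and an isomorphism
$\alpha:\fC(F)\to M$ with $\varphi\alpha=\fC(g)$. The next lemma is the criterion
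of \cite[Lem.\ 3.15]{PV}, applied to one object at a time.

\begin{lem}\label{crit-lem}
Let $M\in\Dsg(X_0)$. Suppose that for all $E$, all morphisms $M\to\fC(E)$ lift.
Then $M\simeq\fC(F)$ for some $F$. For any such $F$ and any $E$ the map
$\Hom_{\DMF}(F,E)\to\Hom_{\Dsg}(\fC(F),\fC(E))$ is bijective.
\end{lem}

\begin{proof}
For the first assertion take $E=0$. Given $\varphi:\fC(F)\to\fC(E)$, lift
$(1,\varphi)$ to $(q,g):F'\to F\oplus E$. Then $q$ is invertible in $\DMF(X,W)$
and $\oC(gq^{-1})=\varphi$. Surjectivity for all $E$ implies injectivity, because
$\oC$ has zero kernel \cite[Lem.\ 3.16]{PV}.
\end{proof}

\begin{lem}\label{chain-lem}
Let $Q$ be a bounded above complex on $X_0$ whose terms are restrictions of
vector bundles on $X$. Suppose that $i_*Q$ is perfect, with Tor-amplitude in
$[0,\infty)$. Then every chain map $Q\to\fC(E)$ lifts.
\end{lem}

\begin{proof}
Put $\cF=\coker(Q^{-1}\to Q^0)$. As $Q$ is exact in negative degrees, there is an
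exact triangle $\sigma^{>0}Q\to Q\to\cF$. The first term is perfect on $X_0$, and
its Tor-amplitude over $X$ is in $[0,\infty)$. Hence $Q\to\cF$ is invertible in
$\Dsg(X_0)$, and $\cF$ has Tor-dimension at most $1$ over $X$. The given chain map
factors through a map of sheaves $\psi:\cF\to\fC(E)$.

Write $Q^0=V|_{X_0}$ and set $F_0=V\times_{\fC(E)}E_0$
(cf.\ \cite[Lem.\ 3.1]{Or3}). This is an extension of $V$ by $E_1$, hence a
vector bundle. The kernel $F_1$ of the surjection $F_0\to V\to\cF$ is also a
vector bundle. Since $W$ kills $\cF$, the inclusion $F_1\to F_0$ is part of a
matrix factorization $F$ with cokernel $\cF$. The projection $F_0\to E_0$ sends
$F_1$ to $E_1$, and so defines a morphism $F\to E$ inducing $\psi$.
\end{proof}

\begin{rem}\label{shift-rem}
Using \eqref{shift-eq} repeatedly, we get from a morphism $M\to\fC(E)$ in
$D^b(X_0)$ a morphism $M[-n]\to\fC(E[-n])$ in $D^b(X_0)$ for each $n\ge0$. If the
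second lifts, so does the first. Therefore, when $i_*M$ is perfect, we may
assume in a lifting problem that its Tor-amplitude is in $[0,\infty)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{lift-thm}]
The functor $i_*$ preserves perfect complexes. So perfectness of $i_*M$ depends
only on the isomorphism class of $M$ in $\Dsg(X_0)$. It holds for $M=\fC(F)$, and
it holds for all $M$ if $X$ is regular. By Lemma~\ref{crit-lem} it suffices to
lift every $\varphi:M\to\fC(E)$ with $i_*M$ perfect.

Replacing $M$ by the apex of a roof, we may assume that $\varphi$ is a morphism
in $D^b(X_0)$. Apply Remark~\ref{shift-rem}. After another replacement by a
quasi-isomorphic complex, $\varphi$ is a chain map from a bounded complex of
coherent sheaves. By hypothesis this complex has a bounded above resolution by
restrictions of vector bundles on $X$, and Lemma~\ref{chain-lem} applies.
\end{proof}

\section{The resolution property along a closed subset}\label{along-sec}

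Here we state the main theorem, derive its consequences, and prove its second
part.

\begin{defi}
Let $Z\subset X$ be closed. A coherent sheaf $\cF$ is a \emph{$Z$-syzygy} if there
is an exact sequence
\begin{equation}\label{syz-eq}
0\to\cF\to V_{n-1}\to\dots\to V_0\to\cG\to0,\qquad n\ge0,
\end{equation}
where the $V_j$ are vector bundles on $X$ and $\cG$ is a coherent sheaf supported
on $Z$. For $n=0$ this means $\cF\simeq\cG$. We say that $X$ has the
\emph{resolution property along $Z$} if every $Z$-syzygy is a quotient of a vector
bundle.
\end{defi}

For $Z=X$ this is the usual resolution property. In the next theorem we assume
that the non-regular locus of $X_0$ is closed. This is automatic for stacks of
finite type over a field or over $\Z$.

\begin{thm}\label{main-thm}
Let $X$ be a regular stack, $W\in H^0(X,L)$ a non-zero-divisor, and
$Z=\Sing(X_0)$.

(i) If $\oC$ is an equivalence up to direct summands, then $X$ has the
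resolution property along $Z$.

(ii) If $X$ has the resolution property along $Z$ and $X_0\setminus Z$ has finite
cohomological dimension, then $\oC$ is an equivalence up to direct summands.
\end{thm}

\begin{cor}
Let $X$ be smooth and of finite type over a field of characteristic zero. Then
$\oC$ is an equivalence up to direct summands if and only if $X$ has the
resolution property along $\Sing(X_0)$. It is an equivalence if and only if, in
addition, it is surjective on $K_0$.
\end{cor}

\begin{proof}
A stack of finite type in characteristic zero with affine stabilizers has finite
cohomological dimension \cite[Thm.\ 1.4.2]{DG}. A strictly full dense
triangulated subcategory is determined by its image in $K_0$
\cite[Thm.\ 2.1]{Th}.
\end{proof}

\begin{cor}
For a regular stack $Y$ the following are equivalent.

(a) $Y$ has the resolution property.

(b) $\oC$ is an equivalence for every regular stack $X$ affine over $Y$ and every
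non-zero-divisor $W$ on $X$.

(c) $\oC$ is an equivalence up to direct summands for $X=Y\times\A^2$ and $W=xy$.
\end{cor}

\begin{proof}
The resolution property passes from $Y$ to stacks affine over $Y$. So (a) implies
(b) by Theorem~\ref{lift-thm}, and (b) contains (c). In (c) we have
$Z=Y\times\{0\}$. By Theorem~\ref{main-thm}(i), every coherent sheaf on $Z$ is
then a quotient of the restriction of a vector bundle on $X$.
\end{proof}

More generally, in the situation of Theorem~\ref{main-thm}(i) every closed
substack supported on $Z$ has the resolution property. By \cite{To,Gr} it is
therefore the quotient of a quasi-affine scheme by some $\GL_n$.

We turn to the proof of (ii). The first lemma is standard and holds on any
Noetherian stack.

\begin{lem}\label{AR-lem}
A bounded complex $N$ of coherent sheaves, supported on $Z$, has a
quasi-isomorphic quotient complex whose terms are supported on $Z$.
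\end{lem}

\begin{proof}
Let $\cI$ be an ideal defining $Z$, and let $N^a$ be the lowest term not supported
on $Z$. The cycles in $N^a$ are supported on $Z$, so by the Artin--Rees lemma they
meet $\cI^nN^a$ trivially for large $n$. Divide by the exact subcomplex
$[\cI^nN^a\to d(\cI^nN^a)]$ and repeat.
\end{proof}

By a \emph{cover} of a vector bundle $P$ we mean a surjection of vector bundles
$P'\to P$. A bounded complex $N$ of coherent sheaves on $X$ is \emph{strongly
exact} if it is exact and every map from a vector bundle to the cycles in $N^j$
lifts to $N^{j-1}$ after passing to a cover. Such complexes form a triangulated
subcategory of the homotopy category, as one sees by using two successive covers.
This subcategory contains the bounded exact complexes of vector bundles. A
bounded complex $M$ of coherent sheaves is \emph{resolvable} if there is a chain
map $K\to M$ with strongly exact cone, where $K$ is a bounded complex of vector
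bundles. We apply this term to complexes on $X_0$ by viewing them on $X$.

\begin{lem}\label{res-lem}
(i) Resolvable complexes are closed under shifts and cones. In particular, a
bounded complex with resolvable terms is resolvable.

(ii) The cokernel of an injective map of vector bundles is resolvable.

(iii) If $X$ is regular and has the resolution property along $Z$, then every
coherent sheaf supported on $Z$ is resolvable.

(iv) For a resolvable complex $M$ on $X_0$ there is a quasi-isomorphism $Q\to M$,
where $Q$ is a bounded above complex of restrictions of vector bundles on $X$.
\end{lem}

\begin{proof}
(i) Let $g:K\to N$ be a chain map from a bounded complex of vector bundles to a
strongly exact complex. We claim that $g$ becomes null-homotopic after
composition with a quasi-isomorphism $K'\to K$ of bounded complexes of vector
bundles. Let $m$ be maximal with $g^m\ne0$. Then $g^m$ takes values in cycles, so
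it lifts to $h:P\to N^{m-1}$ for a cover $P\to K^m$. Replace $K^m$ by $P$ and
$K^{m-1}$ by $K^{m-1}\times_{K^m}P$, and subtract the boundary of $h$. The new map
vanishes in degrees $\ge m$. As $N$ is bounded, the claim follows by induction.

Now let $M_1\to M_2$ be a chain map, and let $K_j\to M_j$ be as in the definition.
Apply the claim to $K_1\to\Cone(K_2\to M_2)$. After replacing $K_1$, we get a map
$K_1\to K_2$ compatible with $M_1\to M_2$ up to homotopy. The induced map between
the two cones has strongly exact cone.

(ii) Let $0\to V_1\to V_0\to\cF\to0$ be the sequence in question. For a map from a
vector bundle $P$ to $\cF$, the sheaf $V_0\times_\cF P$ is a cover of $P$.

(iii) Since $X$ is regular, the sheaf has a finite resolution $V_\bullet$ by vector
bundles. Let $\cF$ be the syzygy onto which $V_j$ maps, and let $P\to\cF$ be a map
from a vector bundle. The kernel of $V_j\oplus P\to\cF$ is a $Z$-syzygy and
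surjects onto $P$. A vector bundle surjecting onto this kernel is the required
cover.

(iv) Let $H^m(M)$ be the top cohomology sheaf and let $K\to M$ be as in the
definition. The cycles in $K^m$ form a vector bundle $V$, and the chain map
$V|_{X_0}[-m]\to M$ is surjective on $H^m$. Its cone is resolvable by (i) and (ii),
and has cohomology in degrees less than $m$. Repeating this step constructs $Q$
term by term.
\end{proof}

\begin{prop}\label{supp-lift-prop}
Let $X$ be regular, with the resolution property along a closed subset
$Z\subset X_0$. If $M\in D^b(X_0)$ is supported on $Z$, then every morphism
$\varphi:M\to\fC(E)$ in $\Dsg(X_0)$ lifts.
\end{prop}

\begin{proof}
We start with an observation valid for any $M$ supported on $Z$
(cf.\ \cite[Lem.\ 2.6]{Or2}). By Lemma~\ref{AR-lem} we may assume that the terms
of $M$ are killed by an ideal $\cI\subset\OO_X$ with zero set $Z$. Choose a finite
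resolution $R$ of $\OO_X/\cI$ by vector bundles with $R^0=\OO_X$. The chain map
$R\ot M\to(\OO_X/\cI)\ot M=M$, with termwise tensor products, gives by adjunction
a section of $R^\vee\ot M\to M$. Hence every morphism $M\to N$ in $D^b(X_0)$
factors through $R^\vee\ot N$, a complex supported on $Z$.

Represent $\varphi$ by a roof $M\leftarrow M'\to\fC(E)$, where the cone $P$ of
$M'\to M$ is perfect. The map $M\to P$ factors through $R^\vee\ot P$. The fibre of
$M\to R^\vee\ot P$ is supported on $Z$, maps to $M'$ over $M$, and is isomorphic to
$M$ in $\Dsg(X_0)$. So we may assume that $\varphi$ is a morphism in $D^b(X_0)$. By
Remark~\ref{shift-rem} we may also assume that $i_*M$ has Tor-amplitude in
$[0,\infty)$.

Apply the observation to this new $M$, represented with terms supported on $Z$.
Then $\varphi$ factors through $N=R^\vee\ot\fC(E)$. Represent $M\to N$ by chain maps
$M\to N'\leftarrow N$, the second a quasi-isomorphism. By Lemma~\ref{AR-lem} we can
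take the terms of $N'$ to be supported on $Z$. The homotopy fibre product
$$M''=\Cone(M\oplus N\to N')[-1]$$
is resolvable by Lemma~\ref{res-lem}(i)--(iii). It is quasi-isomorphic to $M$, and
the chain map $M''\to N\to\fC(E)$ represents $\varphi$. We conclude by
Lemmas~\ref{res-lem}(iv) and \ref{chain-lem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
We first show that every $M\in\Dsg(X_0)$ is a direct summand of a complex
supported on $Z$, adapting \cite[Prop.\ 2.7]{Or2} and \cite[Prop.\ 5.2]{PV}. Since
$X$ is regular, $i^*i_*M$ is perfect. The map $i^*i_*M\to M$ is surjective on the top
cohomology, so passing to its cone lowers the top degree. Iterating, we get
morphisms $M\to M_n$ with perfect cones, where $M_n$ has cohomology in degrees
$\le-n$. On $U=X_0\setminus Z$ the complex $M$ is perfect, so
$\Hom_U(M,M_n)=H^0(U,M^\vee\ot M_n)=0$ for large $n$. The category $D^b(U)$ is the
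quotient of $D^b(X_0)$ by the complexes supported on $Z$ \cite[Thm.\ 3.2]{Mi}. So
$M\to M_n$ factors through such a complex, which proves the assertion.

Pass to idempotent completions. The functor $\oC$ still has zero kernel, because
$N\oplus N[1]$ lies in $\DMF(X,W)$ for every object $N$ of its completion. Let $\cD$
consist of the direct summands of those $F$ for which $\fC(F)$ is isomorphic to a
complex supported on $Z$. By Proposition~\ref{supp-lift-prop} and
Lemma~\ref{crit-lem}, $\oC$ is bijective on morphisms with source in $\cD$. Together
with the first paragraph, they also show that every object of the target is the
image of an object of $\cD$. Given any $E$, choose $F\in\cD$ and an isomorphism
$\oC(F)\to\oC(E)$. It comes from a morphism $F\to E$ whose cone is killed by $\oC$.
Thus $E\simeq F$, and $\oC$ is fully faithful.
\end{proof}

\section{Vector bundles from matrix factorizations}\label{nec-sec}

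In this section we prove Theorem~\ref{main-thm}(i). So $X$ is regular,
$Z=\Sing(X_0)$, and $\oC$ is an equivalence up to direct summands. We may assume
that $X$ is connected and $Z$ is nonempty. We give $Z$ its reduced structure.

Consider the frame bundles of all vector bundles on $X$, and the affine bundles
$\pi^{-1}(1)$ for all covers $\pi:P\to\OO_X$, up to isomorphism. Each is the spectrum
of a faithfully flat algebra which is a filtered colimit of vector bundles. In the
first case this holds because $\Z[\GL_r]$ is the union of its finitely generated
subrepresentations. In the second case the algebra is $\varinjlim\Sym^nP^\vee$. Let
$\cB$ be the tensor product of all these algebras. It is faithfully flat, and it is a
filtered colimit of vector bundles $\cB_\la$ with compatible units $\OO_X\to\cB_\la$.
Set
$$\tX=\Spec_X\cB,\qquad A=H^0(X,\cB),\qquad \tH^j(T)=H^j(X,T\ot\cB),$$
and let $f:\tX\to\Spec A$ be the natural map. A tilde over a sheaf or complex denotes
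its pull-back to $\tX$. On $\tX$ all vector bundles from $X$ become free and all covers
split. For a complex $K$ of vector bundles on $X$, we write $K_A$ for the complex of
finite free $A$-modules $H^0(X,K^\bullet\ot\cB)$.

\begin{lem}\label{cd-lem}
(i) There is a matrix factorization $E$ such that $x^*\com(E)$ fails to be exact
precisely for $x\in Z$.

(ii) There is an integer $d$ such that $\tH^j(T)=0$ whenever $j>d$ and
$T\in D^{\le0}_{qc}(X)$ has coherent cohomology sheaves supported on $Z$.
\end{lem}

\begin{proof}
(i) Choose $E$ such that $\OO_Z$ is a direct summand of $\fC(E)$ in $\Dsg(X_0)$, and let
$r=\rk E_0=\rk E_1$. The locus in question is the closed set
\begin{equation}\label{rank-eq}
\{x\in X:\ \rk\de_0(x)+\rk\de_1(x)<r\}.
\end{equation}
It is contained in $Z$ by Lemma~\ref{local-lem}. In a presentation of $X_0$, the stalk of
$\OO_Z$ at a generic point of $Z$ is the residue field of a singular local ring, which is
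not perfect. So these generic points belong to \eqref{rank-eq}.

(ii) For a vector bundle $V$ on $X$, the kernel of the action of the inertia of $Z$ on
$V|_Z$ is a closed substack of this inertia, which is Noetherian. Choose $V$ for which the
kernel $H$ is minimal. Considering direct sums, we see that $H$ acts trivially on all
vector bundles coming from $X$. We claim that $H_z$ is trivial for each geometric point
$z$ of $Z$.

A morphism in $D^b(X_0)$ with perfect cone induces isomorphisms on the cohomology
$H^{-n}(Lz^*(-))$ of the derived fibres for large $n$. Every $N\in\Dsg(X_0)$ is a summand
of some $\fC(F)$, whose derived fibre is computed by $\sigma^{\le0}\com(F)$. So $H_z$ acts
trivially on $H^{-n}(Lz^*N)$ for large $n$. Take $N=Li^*\cF\ot^L\fC(E)$, where $\cF$ is
coherent on $X$. By the K\"unneth formula, $H^{-n}(Lz^*N)$ contains
$H^0(Lz^*\cF)\ot H^{-n}(z^*\com(E))$ for $n>0$. The second factor is nonzero and has
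trivial $H_z$-action. Hence $H_z$ acts trivially on the ordinary fibre of every coherent
sheaf, and therefore of every quasicoherent sheaf. Apply this to $p_*\OO_S$, where
$p:S\to X$ is a presentation with $S$ affine. Its fibre is the ring of functions on the
nonempty affine scheme $S\times_Xz$, on which $H_z$ acts freely. This proves the claim.

It follows that the frame bundle of $V|_Z$ is a Noetherian algebraic space. Let $d$ be its
cohomological dimension. As $\tX\times_XZ$ is affine over it, the assertion holds for
coherent $\OO_Z$-modules. It follows for bounded $T$ by d\'evissage, and in general by
left completeness.
\end{proof}

From now on we fix $E$ as in (i). By \eqref{rank-eq}, $Z$ is the zero set of the section
$$s=\bigl(\Lambda^a\de_0\ot\Lambda^{r-a}\de_1\bigr)_{0\le a\le r}$$
of a vector bundle. Let $K_m$ be the Koszul complex of $s^{\ot m}$, placed in degrees
$\le0$. If the terms of a bounded complex $N$ of coherent sheaves are supported on $Z$,
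then $N\to K_m\ot N$ is a split monomorphism for large $m$.

For matrix factorizations $F',F$ let $\cH(F',F)$ be the complex of vector bundles with terms
$\HHom(F'^0,F^j)\oplus\HHom(F'^{-1},F^{j-1})$, whose global sections form the morphism
complex of \cite[Sec.\ 1]{PV}. It satisfies $\cH(F',F)[2]\simeq\cH(F',F)\ot L$. We put
$\cA=\cH(E,E)$.

Let $C_n=\sigma^{\le n}\com(E)$ for $n\ge0$. These are objects of $D^b(X_0)$, and the
projections $C_n\to C_0\simeq\fC(E)$ have perfect cones. For a bounded complex $N$ of
coherent sheaves on $X_0$ put
$$T_n(N)=i_*\HHom^\bullet(C_n,N),\qquad
T(N)=i_*\HHom^\bullet(\com(E),N)=\varinjlim T_n(N).$$
The dual of $\com(E)$ is exact, since it comes from the transposed factorization. So $T$
kills perfect complexes and defines a functor $\Dsg(X_0)\to D_{qc}(X)$. We have
isomorphisms
\begin{equation}\label{T-eq}
T(\fC(F))\simeq\cH(E,F),\qquad T(i^*M\ot N)\simeq M\ot T(N)\quad(M\in D^b(X)).
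\end{equation}
The first is given by the natural surjection $\cH(E,F)\to T(\fC(F))$. Its kernel is
$\cH(E,F')$, where $F'\subset F$ is the contractible factorization with both terms $F_1$.
The second is the homotopy colimit of the corresponding isomorphisms for
$T_n=i_*R\HHom(C_n,-)$, which hold because $M$ is perfect.

\begin{lem}\label{compare-lem}
Suppose that $\fC(F)$ is isomorphic in $\Dsg(X_0)$ to a complex $N$ supported on $Z$. Then
the natural maps $H^j(\cH(E,F)_A)\to\tH^j(\cH(E,F))$ are bijective.
\end{lem}

\begin{proof}
We may assume that $j=0$ and that the terms of $N$ are supported on $Z$. The map in question
is the composition
\begin{multline*}
\varinjlim\Hom_{\HMF}(E,F\ot\cB_\la)\xrightarrow{\ \alpha\ }
\varinjlim\Hom_{\DMF}(E,F\ot\cB_\la)\\
\xrightarrow{\ \beta\ }\varinjlim\Hom_{\Dsg}(C_0,N\ot\cB_\la)
\xrightarrow{\ \gamma\ }\tH^0(T(N)).
\end{multline*}
Here $\gamma(\varphi)$ is the image under $T(\varphi)$ of the class of $\mathrm{id}_E$ in
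$H^0(X,T(C_0))$. The map $\beta$ is bijective by hypothesis.

Let $D$ be a locally contractible factorization. Then $\cH(D,D)$ is exact and its cycles are
vector bundles. As covers split on $\tX$, the pull-back $\wt D$ is contractible. Thus
$\varinjlim\Hom_{\HMF}(D,F\ot\cB_\la)=0$ for all such $D$, and the calculus of fractions
shows that $\alpha$ is bijective.

To treat $\gamma$, consider
$$\theta:\varinjlim_{n,\la}\Hom_{D^b}(C_n,N\ot\cB_\la)\to
\varinjlim_\la\Hom_{\Dsg}(C_0,N\ot\cB_\la).$$
Its source is $\varinjlim_n\tH^0(T_n(N))$. The cone of $T_n(N)\to T(N)$ is supported on $Z$,
and its top degree tends to $-\infty$. So Lemma~\ref{cd-lem}(ii) shows that $\gamma\theta$
is bijective. The same argument, applied to a perfect complex $P'$ supported on $Z$, gives
\begin{equation}\label{vanish-eq}
\varinjlim_{n,\nu}\Hom_{D^b}(C_n,P'\ot\cB_\nu)=\tH^0(T(P'))=0 .
\end{equation}
It remains to prove that $\theta$ is bijective. We use the following assertion.

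\smallskip
$(*)$ Let $P$ be perfect on $X_0$, and let $P\to N\ot\cB_\la$ and $C_n\to P[l]$ be morphisms
in $D^b(X_0)$. After increasing $\la$ and $n$, the first factors through a map $P\to P''$ to
a perfect complex, such that $C_n\to P[l]\to P''[l]$ is zero.
\smallskip

Indeed, $P\to N\ot\cB_\la$ factors through $P'=K_m\ot P$ for large $m$. By \eqref{vanish-eq},
the composition $C_n\to P'\ot\cB_\nu[l]$ vanishes for large $n$ and $\nu$. The multiplication
of $\cB$ shows that $\cB_\la\to\cB_\mu$ factors through $\cB_\la\to\cB_\la\ot\cB_\nu$ for large
$\mu$. So we can take $P''=P'\ot\cB_\nu$.

A morphism that vanishes in $\Dsg(X_0)$ factors through a perfect complex, so $(*)$ with $l=0$
gives injectivity of $\theta$. An element of the target is represented by a morphism
$C_0\to\Cone(P\to N\ot\cB_\la)$ with $P$ perfect. By $(*)$ with $l=1$, it is also represented
by a morphism $C_n\to\Cone(P''\to N\ot\cB_\mu)$ whose composition with the map to $P''[1]$ is
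zero. This morphism factors through $N\ot\cB_\mu$, which gives surjectivity.
\end{proof}

The next two propositions remove the factorization $E$ from these statements.

\begin{prop}\label{ff-prop}
The map $(K_m)_A\to R\Gamma(\tX,\wt K_m)$ is a quasi-isomorphism. Consequently
$$\Hom_A(P,P')\simeq\Hom_{\tX}(f^*P,f^*P')$$
for every perfect complex $P$ over $A$ and every $P'$ in the thick subcategory generated by
$(K_m)_A$.
\end{prop}

\begin{proof}
Write $K=K_m$, and let $F=K\ot E$ be the factorization with
$F^j=\bigoplus_pK^p\ot E^{j-p}$. Then $\cH(E,F)\simeq\cA\ot K$. The bounded above complexes of
vector bundles $\sigma^{\le0}\com(F)$ and $K\ot\sigma^{\le0}\com(E)$ agree in all sufficiently
low degrees. So $\fC(F)\simeq K\ot\fC(E)$ in $\Dsg(X_0)$, and Lemma~\ref{compare-lem} applies
to $F$.

Let $R$ be the \v Cech complex of $\OO_{\tX}$ for an affine presentation of $\tX$, so that
$H^0(R)=A$. The complex $(\sigma^{\ge-n}\cA\ot K)_A\ot_AR$ computes
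$\tH^*(\sigma^{\ge-n}\cA\ot K)$. The complexes $\sigma^{<-n}\cA\ot K$ are supported on $Z$.
Letting $n\to\infty$ and using Lemma~\ref{cd-lem}(ii), we see that $(\cA\ot K)_A\ot_AR$
computes $\tH^*(\cA\ot K)$. In this proof tensor products of complexes are termwise and are
totalized by direct sums. Thus Lemma~\ref{compare-lem} says that
$$\cA_A\ot_AQ\ \text{ is exact, where }\ Q=K_A\ot_A(R/A).$$
We must show that the bounded below complex $Q$ is exact.

Trivialize $E_0$, $E_1$ and $L$ on $\tX$. Let $A_0\subset A$ be the Noetherian subring generated
by the entries of $\de_0$ and $\de_1$, and let $\cA_0$ be the corresponding model of $\cA_A$ over
$A_0$. Suppose that $H^j(Q)$ is the lowest nonzero cohomology. Choose an associated prime
$\mathfrak p\subset A_0$ of this module, with residue field $\kappa$. The components of
$s^{\ot m}$ kill $H^j(Q)$, so those of $s$ lie in $\mathfrak p$. Therefore over $\kappa$ the
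matrices $\de_0,\de_1$ define a $2$-periodic complex with nonzero cohomology. This complex is the
sum of its cohomology and a contractible complex. Projection to a line in the cohomology is a
closed endomorphism with supertrace $\pm1$. So the supertrace, which is a chain map
$\cA_0\to A_0$, induces a surjection $H^0(\cA_0\ot\kappa)\to\kappa$.

Put $Q'=\tau^{\ge j}Q_{\mathfrak p}$. The kernel of $Q_{\mathfrak p}\to Q'$ is bounded and exact,
so $\cA_0\ot Q'$ is exact. There is a chain map $\kappa[-j]\to Q'$ which is injective on $H^j$.
The supertrace gives the vertical arrows in a commutative square
$$\begin{array}{ccc}
\cA_0\ot\kappa[-j]&\longrightarrow&\cA_0\ot Q'\\
\downarrow&&\downarrow\\
\kappa[-j]&\longrightarrow&Q'.
\end{array}$$
On $H^j$ one composition is zero and the other is not. This contradiction proves the first
assertion. The second follows because both sides are cohomological in $P$ and in $P'$.
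\end{proof}

\begin{prop}\label{dense-prop}
Let $\cG$ be a coherent sheaf on $X$ supported on $Z$. Then $\wt\cG\simeq f^*P'$, where $P'$
lies in the thick subcategory generated by some $(K_m)_A$.
\end{prop}

\begin{proof}
Let $\cT\subset\Per(\tX)$ be the thick subcategory generated by $\OO_{\tX}$. It suffices to show
that $\wt\cG\in\cT$. Indeed, $\cG$ is a summand of $K_m\ot\cG$ for large $m$, so $\wt\cG$ will lie
in the thick subcategory generated by $\wt K_m$. By Proposition~\ref{ff-prop}, $f^*$ identifies
the latter with the thick subcategory generated by $(K_m)_A$.

\emph{Step 1.} Let $M,M'\in D^b(X)$ be supported on $Z$, and let $F$ be a matrix factorization.
We claim that any composition $M\to\cH(E,F)\to M'$ factors on $\tX$ through an object of $\cT$.

For $a\ll0\ll b$ the composition factors through $\cK=\tau^{\ge a}\tau^{\le b}\cH(E,F)$. The terms
of $\cK$ are vector bundles, except possibly for the coherent sheaves $\cK^a$ and $\cK^b$. By
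periodicity, the Tor-dimensions of these two sheaves are bounded independently of $a$ and $b$.
So for $a\ll0\ll b$ Lemma~\ref{cd-lem}(ii) gives
$$\tH^{-a}(M^\vee\ot\cK^a)=0,\qquad \tH^{b}((\cK^b)^\vee\ot M')=0 .$$
By the first equality, on $\tX$ the map $M\to\cK$ factors through $\sigma^{>a}\cK$. By the second,
on $\tX$ the map $\sigma^{>a}\cK\to M'$ factors through $\sigma^{<b}\sigma^{>a}\cK$. The pull-back
of this last complex is a bounded complex of free sheaves, which proves the claim.

\emph{Step 2.} Let $\cC=\coker(\cA^{-1}\to\cA^0)$, and let $u:\OO_X\to\cA\to\cC$ be given by
$\mathrm{id}_E$. Form an exact triangle of perfect complexes
$$J\xrightarrow{\ v\ }\OO_X\xrightarrow{\ u\ }\cC .$$
Let $M\in D^b(X)$ be supported on $Z$. The object $i^*M\ot\fC(E)$ is a summand of some $\fC(F)$ in
$\Dsg(X_0)$. By \eqref{T-eq}, $M\ot\cA$ is a summand of $\cH(E,F)$. Step 1 now shows that $M\ot u$
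vanishes in $\Per(\tX)/\cT$, so that $M\ot v$ is a split epimorphism there. Taking
$M=\cG\ot J^{\ot l}$ for $l\ge0$, we find that all the maps
$\cG\ot v^{\ot n}:\cG\ot J^{\ot n}\to\cG$ are split epimorphisms in $\Per(\tX)/\cT$. It remains to
show that one of them is zero on $\tX$.

\emph{Step 3.} At a point $z\in Z$ the identity of $z^*E$ is not null-homotopic. Hence the derived
fibre of $u$ at $z$ is nonzero, and that of $v$ is zero. Thomason's theorem \cite[Thm.\ 3.8]{Th}
states that if a morphism $v$ of perfect complexes on a quasi-compact quasi-separated scheme has
zero derived fibres on the support of a perfect complex $\cG$, then $\cG\ot v^{\ot n}=0$ for some
$n$. We apply it on an affine presentation of $X$.

Put $M_l=\cG\ot J^{\ot nl}$. Then $\cG\ot v^{\ot n(d+1)}$ is the composition of $d+1$ locally
vanishing maps $M_{l+1}\to M_l$. Each of them comes from a class in
$H^0(X,\tau^{\le-1}R\HHom(M_{l+1},M_l))$. So the composition comes from a class in $H^0$ of the
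tensor product of these $d+1$ truncated complexes. That product is supported on $Z$ and has
cohomology in degrees $\le-d-1$. By Lemma~\ref{cd-lem}(ii), the class vanishes on $\tX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
Let $\cF$ be a $Z$-syzygy as in \eqref{syz-eq}, and put $K=[V_{n-1}\to\dots\to V_0]$. Then $\cF[n]$
is the cone of $K\to\cG$. By Propositions~\ref{dense-prop} and \ref{ff-prop}, the morphism
$\wt K\to\wt\cG$ is the pull-back of a morphism $K_A\to P'$ of perfect complexes over $A$. Hence
$\wt\cF\simeq f^*P$ for a perfect complex $P$ over $A$.

Let $x$ be a geometric point of $\tX$ and $\mathfrak p=f(x)$. The derived fibre of $P$ at
$\mathfrak p$ has no cohomology in positive degrees, so neither does $P_{\mathfrak p}$. It follows
that the ordinary fibre of $\wt\cF$ at $x$ is $H^0(P)\ot_A\kappa(x)$. Thus $\wt\cF$ is generated by
global sections, and finitely many of them suffice. They come from $H^0(X,\cF\ot\cB_\la)$ for some
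$\la$, and so define a map $(\cB_\la^\vee)^{\oplus l}\to\cF$. On $\tX$ the image of this map contains
the chosen sections. By faithful flatness the map is surjective.
\end{proof}

\section{Examples}\label{ex-sec}

We construct a smooth stack without the resolution property (cf.\ \cite[Question 2]{To}), and two
potentials on it. For the first one $\oC$ is the zero functor to a nonzero category. For the second
one it is an equivalence.

Let $k$ be a field and let
$$Y=[\Hom(k^2,k^4)/\Sp_2\times\Sp_4].$$
This stack classifies linear maps $u:P\to V$ between symplectic bundles of ranks $2$ and $4$. The
equation $u^*\omega_V=w\,\omega_P$ defines a function $w$ on $Y$, given by a nondegenerate quadratic
form on $\Hom(k^2,k^4)$. On $Y^\circ=\{w\ne0\}$ we have $V=u(P)\oplus P'$ with $P'=u(P)^\perp$, and the
triple $(w,P,P')$ gives an isomorphism
$$Y^\circ\simeq\G_m\times B\Sp_2\times B\Sp_2 .$$
Let $X$ be obtained by gluing two copies $Y_1,Y_2$ of $Y$ along the involution of $Y^\circ$ that
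exchanges $P$ and $P'$. The functions $w$ glue to a function $W$ on $X$.

The stack $X$ is smooth and of finite type over $k$. Its diagonal is clearly affine over
$Y_j\times Y_j$. Over $Y_1\times Y_2$ it is the composition of a graph $Y^\circ\to Y^\circ\times Y$ and
the open embedding $Y^\circ\times Y\to Y\times Y$, and both are affine. So $X$ has affine diagonal. The
zero locus $X_0$ is the disjoint union of two quadric cones modulo $\Sp_2\times\Sp_4$. Its singular
locus consists of the two origins $o_1,o_2$.

\begin{prop}\label{example-prop}
We have $\DMF(X,W)=0$ and $\Dsg(X_0)\ne0$.
\end{prop}

\begin{proof}
The second assertion holds because $X_0$ is singular. Let $\chi(t)=\operatorname{diag}(t,t^{-1})$, and
let $\chi_1,\chi_2$ be the corresponding cocharacters of the two factors of
$\Sp_2\times\Sp_2\subset\Sp_4$. They are conjugate in $\Sp_4$. We first show that $(\chi,1)$ acts
trivially on the fibre at $o_j$ of any vector bundle on $X$. The argument compares Dynkin indices.

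Let $(m,n)$ run over the joint weights of $(\chi,1)$ and $(1,\chi_1)$ on this fibre, and put
$a_j=\sum m^2$, $b_j=\sum n^2$. The Weyl group of $\Sp_2$ changes the sign of $m$, so $\sum mn=0$. Let
$u_0:k^2\to k^2\oplus k^2$ be the first inclusion. The cocharacters $(\chi,\chi_1)$ and $(1,\chi_2)$ fix
the line through $u_0$ pointwise, so their weights at $u_0$ are the same as at $o_j$. The sums of
squares of these weights are $a_j+b_j$ and $b_j$, respectively. The gluing involution fixes $u_0$ and
exchanges the two cocharacters. Therefore
$$a_1+b_1=b_2,\qquad b_1=a_2+b_2 .$$
Adding these equations gives $a_1+a_2=0$, so $a_1=a_2=0$.

Now let $E$ be a matrix factorization of $W$. Restrict it to the plane
$\{u_0\circ\operatorname{diag}(x,y)\}$ in the chart of $Y_j$. There $W=xy$, and $\G_m$ acts through
$(\chi,1)$ with weights $\pm1$ on $x$ and $y$. As the fibres of $E_0$ and $E_1$ at the origin have
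weight zero, these bundles have invariant bases near the origin. In such bases the entries of $\de_0$
and $\de_1$ are invariant rational functions regular at the origin. So they lie in the discrete
valuation ring $k[xy]_{(xy)}$, in which $W$ is a uniformizer. By the Smith normal form, every
factorization of a uniformizer is contractible. Hence $o_j^*\com(E)$ is exact. Since $X_0$ is regular
away from $o_1$ and $o_2$, Lemma~\ref{local-lem} shows that $E$ is locally contractible.
\end{proof}

In characteristic zero this stack has finite cohomological dimension, and $X_0$ is the quotient of an
affine scheme by a reductive group. So in \cite[Thm.\ 3.14]{PV} the resolution property of $X$ cannot
be omitted, nor replaced by that of $X_0$.

\begin{rem}
Let $k$ have characteristic zero, and take the potential $(W-1)^2$ on the same stack. Its zero locus is
$\Spec(k[\epsilon]/\epsilon^2)\times B(\Sp_2\times\Sp_2)$. The tautological bundles $V$ on $Y_1$ and
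$Y_2$ both restrict to $P\oplus P'$ on $Y^\circ$, so they glue to a vector bundle on $X$. Every
representation of $\Sp_2\times\Sp_2$ is a summand of a sum of tensor powers of $P\oplus P'$. Hence every
coherent sheaf on the zero locus is a quotient of a vector bundle on $X$. By Theorem~\ref{lift-thm},
$\oC$ is an equivalence for this potential, although $X$ does not have the resolution property.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{A category of kernels for equivariant
factorizations and its implications for Hodge theory}, Publ. Math. IHES 120 (2014); arXiv:1105.3177.

\bibitem{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys
Monogr. 262, AMS, 2021.

\bibitem{BW} J.~Burke, M.~Walker, \emph{Matrix factorizations over projective schemes}, Homology
Homotopy Appl. 14 (2012); arXiv:1110.2918.

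\bibitem{De} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II,
Birkh\"auser, 1990.

\bibitem{DG} V.~Drinfeld, D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom.
Funct. Anal. 23 (2013).

\bibitem{EP} A.~Efimov, L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative
singularity categories}, Algebra Number Theory 9 (2015); arXiv:1102.0261.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to
group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{Gr} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017);
arXiv:1306.5418.

\bibitem{HNR} J.~Hall, A.~Neeman, D.~Rydh, \emph{One positive and two negative results for derived
categories of algebraic stacks}, J. Inst. Math. Jussieu 18 (2019); arXiv:1405.1888.

\bibitem{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged
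Landau--Ginzburg models}, Compos. Math. 153 (2017); arXiv:1602.04769.

\bibitem{LP} K.~Lin, D.~Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. 20 (2013);
arXiv:1101.5847.

\bibitem{Mi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories},
J. Algebra 141 (1991).

\bibitem{Or1} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg
models}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem{Or2} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories
of singularities}, Adv. Math. 226 (2011).

\bibitem{Or3} D.~Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. 353 (2012);
arXiv:1101.4051.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, \emph{Matrix factorizations and singularity categories for
stacks}, Ann. Inst. Fourier 61 (2011); arXiv:1011.4544.

\bibitem{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math.
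105 (1997).

\bibitem{To} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577
(2004); arXiv:math/0207210.

\end{thebibliography}

\end{document}
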